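\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vp}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}
\title{Strong approximation of Dyson Brownian motion\\
in polylogarithmically many time steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We approximate Dyson Brownian motion with $d$ particles by a non-colliding scheme which alternates the heat flow of polynomials with Brownian increments. Our upper bounds hold for every $\beta>0$, uniformly over all initial configurations. With $n$ equal steps, the largest error over all particles and times is at most $n^{-1/2}$ times a power of $\log(dn)$. On a geometrically graded grid, $\varepsilon^{-2}\operatorname{polylog}(d/\varepsilon)$ steps locate every particle at the final time within a fraction $\varepsilon$ of the local spacing. The number of arithmetic operations is then nearly linear in $d$. At this accuracy, any method needs $d/\operatorname{polylog}(d)$ steps on an equidistant grid, and $c(\log d)^{3/2}$ steps on any deterministic grid.\\
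\textbf{2020 Mathematics Subject Classification}: 60H35; 65C30; 60B20\\
\textbf{Keywords}: Dyson Brownian motion $\cdot$ splitting scheme $\cdot$ rate of convergence $\cdot$ lower bound
\end{abstract}

\section{Introduction}

Fix $d\ge2$ and $\sigma>0$, and write $\Delta_d=\{x\in\mathbb R^d:x_1<\dots<x_d\}$. Dyson Brownian motion with parameter $\beta=2/\sigma^2$ is the solution of
\begin{equation}\label{X}
\rd X_i(t)=\sum_{j\ne i}\frac{\rd t}{X_i(t)-X_j(t)}+\sigma\,\rd W_i(t),\qquad i=1,\dots,d,\qquad X(0)=x\in\overline{\Delta}_d,
\end{equation}
where $W$ is a standard Brownian motion in $\mathbb R^d$. C\'epa and L\'epingle \cite{CL} proved that \eqref{X} has a unique strong solution in $\overline\Delta_d$, and that each $|X_i-X_j|^{-1}$ is locally integrable in time. The cases $\beta=1,2,4$ describe eigenvalues of matrix Brownian motions. Collisions occur at positive times only if $\beta<1$.

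Li and Menon \cite{LM} simulated such systems by a tamed Euler scheme in order to sample random matrix ensembles. The first strong rates are due to Ngo and Taguchi \cite{NT}, whose semi-implicit scheme keeps the particles ordered. Their proof uses inverse moments of the gaps and requires $\beta$ to grow linearly with $d$. A Milstein version is studied in \cite{LN}. For radial Dunkl processes, Ngo and Taguchi \cite{NT2} later obtained results which give order $1/2$ for $\beta\ge7$ and order $1$ for $\beta\geq 33$ in \eqref{X}; see \cite{DNT} for multiplicative noise. The constants in these works depend on $d$ and on the initial gaps.

In applications $d$ is large, and local statistics are visible only if the error is smaller than the distance between particles. For $x=0$ this distance is of order $d^{-1/2}$ at time one, and neighbouring particles interact on the time scale $1/d$. One might therefore expect that about $d$ steps, and hence $d^2$ operations, are unavoidable. Even the law of $X(1)$ is expensive to sample by the known constructions. The tridiagonal model \cite{DE} is restricted to $x=0$, and the recursion of \cite[Appendix A]{Fo} for general $x$ uses of order $d^2$ random variables.

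The purpose of this paper is to show that a power of $\log d$ steps is enough, in the path-wise sense, for all $\beta>0$ and all $x$. We use a splitting scheme whose deterministic part is solved exactly. Theorem \ref{unif} bounds its maximal error on an equidistant grid by $\operatorname{polylog}(dn)/\sqrt n$. Our main result, Theorem \ref{main}, states that on a graded grid the same bound holds \emph{in units of the local spacing}, for all particles at once. It makes no distinction between the bulk, edges and outliers, and no inverse moments are used. Theorem \ref{lower} shows that the grading reduces the number of steps exponentially, and that some power of $\log d$ is necessary. We have not optimised the logarithmic exponents, which are large.

Several tools come from elsewhere. Lemma \ref{local} adapts to the scheme the proof of local laws by characteristics \cite{HL,SW}. The relaxation of two solutions driven by the same noise is known, for regular initial densities, from homogenization theory \cite{LSY,Bo,LX}. We need it for arbitrary configurations and with an error proportional to the initial discrepancy, and we obtain this from a new energy estimate (Proposition \ref{stab}). Its functional is modelled on the two-resolvent flows of random matrix theory \cite{CES}. The polyhedral Lyapunov function in Theorem \ref{unif} is in the spirit of Dupuis and Ishii \cite{DI}. The advantage of non-uniform time grids is known for stochastic heat equations \cite{MR}.

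Section \ref{S2} defines the scheme and proves the upper bounds. Section \ref{S3} contains the lower bounds, and Section \ref{S4} counts the operations needed for one step.

\section{Approximation for Dyson Brownian motion}\label{S2}

We write $y_{j,k}=y_j-y_k$, and $|\cdot|$ denotes the Euclidean norm. The number of steps is $n$. We let $N\ge dn$ be a real parameter and put $\vp=\log N$. Positive constants $c,C$ depend only on $\sigma$. An event holds \emph{with high probability} (w.h.p.) if its complement has probability at most $Ce^{-c\vp^2}$. This property survives the intersection of $N^C$ events. It is vacuous for bounded $N$, so we always assume that $N$ is large.

\subsection{Splitting scheme}

Let $\Phi_t(y)$ be the solution of \eqref{X} with $\sigma=0$ and initial value $y$. It is classical (see e.g. \cite{Ma}) that $\Phi_t(y)\in\Delta_d$ for $t>0$ and that
\begin{equation}\label{heat}
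\prod_j\big(z-\Phi_t(y)_j\big)=\exp\Big(-\frac t2\partial_z^2\Big)\prod_j(z-y_j).
\end{equation}
Let $y^\uparrow$ be the increasing rearrangement of $y$. Given $0=t_0<\dots<t_n=T$, we put $Y(0)=x$ and
\begin{equation}\label{scheme}
\begin{aligned}
Y(t)&=\Phi_{t-t_k}(Y(t_k)),\qquad t_k\le t<t_{k+1},\\
Y(t_{k+1})&=\big(Y(t_{k+1}-)+\sigma\{W(t_{k+1})-W(t_k)\}\big)^\uparrow .
\end{aligned}
\end{equation}
Almost surely $Y(t)\in\Delta_d$ for all $t>0$. Rearrangement is non-expansive for $|\cdot|_\infty$. So is $\Phi_t$, by the maximum principle and the identity
\begin{equation}\label{diff}
\frac1{y_{i,k}}-\frac1{y'_{i,k}}=\frac{(y_k-y_k')-(y_i-y_i')}{y_{i,k}\,y'_{i,k}}.
\end{equation}
Both \eqref{X} and \eqref{scheme} are invariant under Brownian scaling.

\subsection{Estimates along characteristics}\label{S22}

In this subsection $t_k=kh$ with $h=1/n$. Put $\xi(t)=\sigma\{W(t)-W(t_k)\}$ on $[t_k,t_{k+1})$ and $\lambda=\vp\sqrt h$. Then $\sup_t|\xi(t)|_\infty\le\lambda$ w.h.p. For a continuous local martingale $\cM$, a time change and a union bound over a fine grid give, w.h.p.,
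\begin{equation}\label{mart}
|\cM_t-\cM_s|\le\vp\,(\langle\cM\rangle_t-\langle\cM\rangle_s)^{1/2}+N^{-10}\quad\text{whenever } s\le t,\ \langle\cM\rangle_t\le N^{20}.
\end{equation}
The drift of $|X-x|^2$ is $2\sum_{j<k}(1-x_{j,k}/X_{j,k})+\sigma^2d\le Cd^2$. Hence \eqref{mart} yields, w.h.p.,
\begin{equation}\label{apriori}
|X(t)-x|+|\Phi_t(x)-x|\le CN\sqrt t+CN^{-5},\qquad 0\le t\le2.
\end{equation}

For a configuration $y$ and $z=E+\ri\eta$ with $\eta>0$, we define
\begin{gather*}
g_j=\frac1{y_j-z},\qquad p_j=\Im g_j=\eta|g_j|^2,\qquad\theta_j=\arg g_j\in(0,\pi),\\
m_y(z)=\sum_jg_j,\qquad\Theta_y(z)=\sum_j\theta_j,\qquad\cN_y(E)=\#\{j:y_j<E\}.
\end{gather*}
We note that $\partial\theta_j/\partial y_j=-p_j$, that $g_k-g_j=y_{j,k}g_jg_k$, and that
\begin{equation}\label{circle}
\eta g_j=e^{\ri\theta_j}\sin\theta_j=(e^{2\ri\theta_j}-1)/(2\ri).
\end{equation}

A \emph{characteristic} is a path $z_s=w-s\,m_x(w)$ in the upper half-plane. By \cite[Lemma 4 and Proposition 2]{Bi}, for each $t\ge 0$ and each $z$ with $\Im z>0$ exactly one characteristic satisfies $z_t=z$. Moreover, $m_t(z):=m_x(w)$ is the Stieltjes transform of a positive measure of mass $d$. Along a characteristic we write
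\[
\rho=\Im m_x(w),\qquad\eta_s=\Im z_s=\eta_0-s\rho,\qquad S_s=1+\rho/\eta_s,\qquad M_s=M(s,z_s)=\eta_s^2S_s .
\]
Thus $S_s$ increases and $M_s$ decreases with $s$, while $M(t,E+\ri\eta)$ increases with $\eta$. Since $t\rho<\eta_0$, Schwarz's inequality gives $|m_x(w)|\le\sqrt{d/t}$. We call $(t,z)$ \emph{regular} if
\[
t\le2,\qquad M(t,z)\ge\vp^{10},\qquad N^{-3}\le\Im z\le N^2,\qquad\min_j|\Re z-x_j|\le N^2 .
\]
In this case $\eta_t\ge1$ or $\rho\eta_t\ge1$, so $\eta_0/\eta_t\le1+2d$. Consequently
\begin{equation}\label{int}
\int_0^tS_s\,\rd s=t+\log\frac{\eta_0}{\eta_t}\le C\vp,\qquad\int_0^t\frac{\rd s}{\eta_s^2}=\frac t{\eta_0\eta_t}\le\frac2{M_t}\le2\vp^{-10}.
\end{equation}

The starting points $w$ of regular pairs have an $N^{-100}$-net of size $N^C$, whatever $x$ is. We apply \eqref{mart} to the stochastic integrals attached to the characteristics of this net, and then argue path-wise. The resulting estimates extend to all regular pairs: the quantities estimated are $N^{30}$-Lipschitz in $w$, and the proofs tolerate a factor $2$ in the conditions on $(t,z)$. We use this extension without further comment.

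We need some auxiliary processes on $[0,2]$. The process $Y^k$ equals $Y$ up to $t_k$ and then follows $\Phi$. The process $\widetilde X$ equals $Y$ up to time $1$ and then solves \eqref{X}. Let $Z$ be one of $X,\widetilde X,Y^0,\dots,Y^n$. We evaluate $g_j$ at $(Z(s),z_s)$ and put $\nu_s=m_{Z(s)}(z_s)-m_x(w)$. Between jumps, It\^o's formula and the identity $Z_{j,k}^{-1}+g_k=g_k/(g_jZ_{j,k})$ give
\begin{align}
\rd g_j&=\Big\{-\sum_{k\ne j}\frac{g_jg_k}{Z_{j,k}}+\nu g_j^2+(\sigma^2-1)g_j^3\Big\}\rd s-\sigma g_j^2\,\rd W_j,\label{dg}\\
\rd\log g_j&=\Big\{-\sum_{k\ne j}\frac{g_k}{Z_{j,k}}+\nu g_j+\Big(\frac{\sigma^2}2-1\Big)g_j^2\Big\}\rd s-\sigma g_j\,\rd W_j,\label{dlog}
\end{align}
where $\sigma$ is replaced by $0$ while $Z$ follows $\Phi$. Summing over $j$, we obtain
\begin{align}
\rd\nu&=\Big\{\nu\sum_jg_j^2+(\sigma^2-1)\sum_jg_j^3\Big\}\rd s-\sigma\sum_jg_j^2\,\rd W_j,\label{dnu}\\
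\rd\Theta&=\frac12\Im\Big\{\nu^2-m_x(w)^2+(\sigma^2-1)\sum_jg_j^2\Big\}\rd s-\sigma\sum_jp_j\,\rd W_j.\label{dTh}
\end{align}
For $s\in[t_l,t_{l+1})$ let $\hat g_j(s)=(Y_j(t_{l+1}-)+\xi_j(s)-z_{t_{l+1}})^{-1}$, which is adapted. Rearrangement does not affect $\nu$ or $\Theta$. By It\^o's formula, their jumps at $t_{l+1}$ are therefore
\begin{equation}\label{jump}
\sum_j\int_{t_l}^{t_{l+1}}(\sigma^2\hat g_j^3\,\rd s-\sigma\hat g_j^2\,\rd W_j)\quad\text{and}\quad\Im\sum_j\int_{t_l}^{t_{l+1}}\Big(\frac{\sigma^2}2\hat g_j^2\,\rd s-\sigma\hat g_j\,\rd W_j\Big).
\end{equation}

\begin{Lem}\label{local}
The following holds w.h.p. If $(t,z)$ is regular and $\eta_s\ge h\rho$ at every jump time $s\le t$ of $Z$, then for all $s\le t$,
\[
\eta_s|\nu_s|\le\vp^3,\qquad\Big|\Theta_{Z(s)}(z_s)-\Theta_x(w)+\frac s2\Im m_x(w)^2\Big|\le\vp^3 .
\]
In particular, $S_s/2\le1+|g|^2\le2S_s$.
\end{Lem}
\begin{proof}
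Put $a_s=\eta_s\nu_s$ and suppose that $|a|\le\vp^3$ on $[0,s)$. On that interval $1+|g|^2=S+\Im a/\eta^2$ lies between $S/2$ and $2S$. At a jump time we have $hS\le2$, so $\eta^2\ge h\vp^{10}/2\ge4\lambda^2$. Also, $\eta$ changes by at most a factor $2$ in the preceding step. Hence $|\hat g|^2\le CS$ on each step which ends with a jump in $[0,s]$.

By \eqref{dnu} and \eqref{jump}, $a_s=\int_0^s\chi_ra_r\,\rd r+R_s$, where $\chi=\sum_jg_j^2-\rho/\eta$. Both the drift and the quadratic variation in $R$ are bounded by $C\int_0^sS_r\,\rd r$. Thus $|R|\le C\vp^{3/2}$ on $[0,s]$. Since $\Re\chi\le\vp^3/\eta^2$ and $|\chi|\le3S$, we get from \eqref{int}
\[
|a_s|=\Big|R_s+\int_0^se^{\int_r^s\chi}\,\chi_rR_r\,\rd r\Big|\le C\vp^{5/2}.
\]
By right continuity, $|a|$ never exceeds $\vp^3$. Now \eqref{dTh}, \eqref{jump} and \eqref{int} bound the second expression by $C\vp^{3/2}$.
\end{proof}

\begin{Cor}\label{count}
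The following holds w.h.p. Let $N^{-4}\le t\le2$ and $\min_j|E-x_j|\le N^2$, and suppose that $Z$ has no jump in $(t-h,t]$. Then $\cN_{Z(t)}(E)$ is within $C\vp^{10}$ of a number which is determined by $x,t,E,N$.
\end{Cor}
\begin{proof}
Choose $z=E+\ri\eta$ with $M(t,z)=\vp^{10}$. As $\rho\le\sqrt{d/t}$, this pair is regular. The inequality $|\theta-\sin\theta\cos\theta-\pi\mathbf 1_{\{\theta>\pi/2\}}|\le C\sin^2\theta$ gives Pleijel's estimate
\[
|\pi\cN_y(E)-\Theta_y(z)+\eta\Re m_y(z)|\le C\eta\Im m_y(z).
\]
It remains to apply Lemma \ref{local}.
\end{proof}

For $t\le1$ put $\check Y(t)=Y^k(t)$ with $k=\max(\lfloor t/h\rfloor-1,0)$. This is the scheme with its latest Brownian increment omitted. Lemma \ref{local} and Corollary \ref{count} always apply to it, and $|Y(t)-\check Y(t)|_\infty\le\lambda$ by non-expansiveness.

The next lemma shows that local averages of $X-Y$ are much smaller than its maximum, up to an error of order $\lambda$.

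\begin{Lem}\label{meso}
The following holds w.h.p. Let $(t,z)$ be regular with $t\le1$, and put $B=\sup_{s\le t}|X(s)-Y(s)|_\infty$ and $F=\Theta_{X(t)}(z)-\Theta_{Y(t)}(z)$.
\begin{enumerate}
\item[(i)] If $hS_t\le1$, then $|F|\le C\vp^4(B/\eta_t+\sqrt{hS_t})$.
\item[(ii)] If $\eta_t\ge2\lambda$, then $|F|\le C\eta_tS_t(\vp^{-6}B+\lambda)$.
\end{enumerate}
\end{Lem}
\begin{proof}
In Steps 1 and 2 we assume $hS_t\le1$, so that Lemma \ref{local} applies to $Y$ itself.

Step 1: Here $g,p,\theta,\nu$ refer to $Y$. We claim that
\begin{equation}\label{holder}
|g(s)-g(t_{l+1}-)|^2\le ChS_s^2,\qquad t_l\le s<t_{l+1}\le t.
\end{equation}
For $r\in[s,t_{l+1})$ put $v_j=\theta_j(r)-\theta_j(s)$. By \eqref{dlog},
\[
\frac12\frac{\rd}{\rd r}|v|^2=\sum_{j<k}\frac{v_kp_j-v_jp_k}{Y_{j,k}}+\sum_jv_j\Im(\nu g_j-g_j^2).
\]
Each term of the first sum is at most $C(p_jp_k+|v_jg_j|p_k+|v_kg_k|p_j)$. If $|\theta_j-\theta_k|\ge\pi/2$, this follows from $|Y_{j,k}|^{-1}\le\min(|g_j|,|g_k|)$. Otherwise we label the pair so that $p_j\le p_k$ and write the term as
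\[
p_j\frac{v_k-v_j}{Y_{j,k}}-v_j\Im(g_jg_k).
\]
Since $\theta_j(s)$ is non-increasing in $j$, the quotient is at most $|\theta_j-\theta_k|/|Y_{j,k}|\le\frac\pi2\sqrt{p_jp_k}\le\frac\pi2p_k$. Also $|\Im(g_jg_k)|\le2|g_j|p_k$. This proves the bound on each term.

Lemma \ref{local} and Schwarz's inequality now give $\frac{\rd}{\rd r}|v|^2\le C\eta^2S^2+CS|v|^2$. Hence $|v|^2\le Ch\eta^2S^2$. The relative change of $\eta$ during the step is at most $ChS$, so \eqref{holder} follows from \eqref{circle}.

Step 2: Now let $g,\nu$ refer to $X$ and $\tilde g,\tilde\nu$ to $Y$. Let $t'$ be the last grid point in $[0,t]$. By \eqref{dTh} and \eqref{jump}, $F$ is the imaginary part of
\begin{multline*}
\frac12\int_0^t\Big\{\nu^2-\tilde\nu^2-\sum_j(g_j^2-\tilde g_j^2)\Big\}\rd s+\sum_j\int_0^{t'}\Big\{\frac{\sigma^2}2(g_j^2-\hat g_j^2)\rd s-\sigma(g_j-\hat g_j)\rd W_j\Big\}\\
+\sum_j\int_{t'}^t\Big\{\frac{\sigma^2}2g_j^2\,\rd s-\sigma g_j\,\rd W_j\Big\}.
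\end{multline*}
Put $\delta=B/\eta_t+\sqrt{hS_t}$. We have $|g_j-\tilde g_j|\le B|g_j\tilde g_j|$, and so $|\nu-\tilde\nu|\le CBS_s$. The first integrand is thus at most $C\vp^3\delta S_s$. By \eqref{holder} and $\lambda^2/\eta_s^2\le hS_s$, we have $|g-\hat g|^2\le C\delta^2S_s$. By \eqref{mart} and \eqref{int}, the three terms are bounded by $C\vp^4\delta$, $C\vp^{3/2}\delta$ and $C\vp\delta$, respectively. This proves (i).

Step 3: If $hS_t\le1$, then (ii) follows from (i) and $M_t\ge\vp^{10}$. If $hS_t>1$, we compare $X$ with $\check Y$ by Lemma \ref{local} and obtain $|F|\le2\vp^3+C\lambda\eta_tS_t$. In this case $\lambda\eta_tS_t=\vp\sqrt{hS_tM_t}\ge\vp^6$, which gives (ii).
\end{proof}

\subsection{The case of an equidistant grid}

\begin{Thm}\label{unif}
Let $\sigma>0$, $x\in\overline\Delta_d$ and $t_k=kT/n$. For every $N\ge dn$,
\[
\p\Big(\sup_{t\le T}|X(t)-Y(t)|_\infty>2(\log N)^{35}\sqrt{T/n}\Big)\le Ce^{-c(\log N)^2}.
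\]
For every $p\ge1$, the $L^p$-norm of this supremum is at most $C_{p,\sigma}(\log dn)^{35}\sqrt{T/n}$.
\end{Thm}
\begin{proof}
We may take $T=1$. The supremum is at most $\sup_t|X(t)-x|+d+\sum_k|\xi(t_k-)|_\infty$, whose $L^{2p}$-norm is at most $C_{p,\sigma}dn$. So the second assertion follows from the first. Put
\[
e=X-Y,\qquad K=\lceil\vp^{11}\rceil,\qquad\kappa=100K\lambda,\qquad A=\vp^{35}\sqrt h,
\]
and note that $K^2\kappa\le CA/\vp$. We work on the event where the estimates of Section \ref{S22} hold for the system and for its mirror image. Suppose that there is a first time $\tau\le1$ with $|e(\tau)|_\infty\ge A(1+\tau)$. By reflection we may assume $e_j(\tau)\ge A(1+\tau)$ for some $j$. The jumps of $Y$ are at most $\lambda$, so
\begin{equation}\label{before}
|e(t)|_\infty\le A(1+t)+\lambda,\qquad t\le\tau.
\end{equation}
We derive a contradiction by following the total error of a group of particles near $X_j$. The singular forces cancel inside the group. The group is selected so that they have a favourable sign across its boundary.

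Step 1: The Lyapunov function. Take the height at which $M(\tau,X_j(\tau)+\ri\,\cdot)$ equals $2\vp^{10}$, or the height $A/15$ if that is larger. Approximating this point, we find a characteristic of the net whose values $\eta,S,M$ at time $\tau$ satisfy
\[
\eta p_j(\tau)\ge0.99,\qquad M\ge\vp^{10},\qquad\eta\ge A/20,\qquad\text{and}\qquad M\le3\vp^{10}\ \text{ or }\ \eta\le A/10.
\]
Here and below $g,p$ refer to $X$. Let $\vartheta=1/(K^2S)$ and $\tau_0=\max(\tau-\vartheta,0)$. On $[\tau_0,\tau]$ the pairs $(t,z_t)$ are regular and $\eta\le\eta_t\le(1+K^{-2})\eta$.

Let $\cM_i(t)$ be the increment of $-\sigma\int\Im g_i^2\,\rd W_i$ over $[\tau_0,t]$. By \eqref{mart}, $\kappa\eta|\cM_i|\le\lambda$. Define
\[
\widehat X_i=X_i+\kappa\eta(p_i-\cM_i),\qquad v_i=\widehat X_i-Y_i-\xi_i-A(1+t).
\]
Then $v$ is absolutely continuous between grid points, and
\begin{equation}\label{v}
|v_i-\{e_i-A(1+t)+\kappa\eta p_i\}|\le2\lambda,\qquad v_i\le\kappa+3\lambda.
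\end{equation}
Let $b$ be the affine function with $b(\tau-\vartheta)=2\kappa$ and $b(\tau)=0.9\kappa$, and put
\[
V(t)=\max_{I\subset\{1,\dots,d\}}\Big\{\sum_{i\in I}(v_i(t)-b(t))+10\lambda\sum_{l=0}^{|I|-1}\min(l,K)\Big\}.
\]
The choice $I=\{j\}$ shows that $V(\tau)>0$. On the other hand $V(\tau_0)=0$. This follows from \eqref{v} if $\tau_0>0$, and from $v_i(0)\le\kappa-A$ if $\tau_0=0$. It is therefore enough to prove that $V$ is non-increasing.

Step 2: Maximising sets. Let $I\ne\emptyset$ attain the maximum at time $t$. Removing an index $i\in I$ shows that $v_i\ge b-10K\lambda\ge0.8\kappa$. By \eqref{before} and \eqref{v},
\begin{equation}\label{inI}
\eta p_i\ge3/4,\qquad|X_i-\Re z_t|\le\eta,\qquad e_i\ge A(1+t)-\kappa,\qquad i\in I.
\end{equation}
We claim that $|I|\le C\vp^{10}\le K$. If $M\le3\vp^{10}$, this follows from $\eta\sum_ip_i\le2M_t$. If $\eta\le A/10$, put $E=\Re z_t-\eta$. Then $\check Y_i<E\le X_i$ for all $i\in I$, so $|I|\le\cN_{\check Y(t)}(E)-\cN_{X(t)}(E)$. By \eqref{apriori} and \eqref{inI} we have $t\ge N^{-4}$, and Corollary \ref{count} proves the claim.

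Comparing $I$ with $I\setminus\{i\}$ and with $I\cup\{k\}$, we now obtain
\begin{equation}\label{gap}
v_i-v_k\ge10\lambda,\qquad i\in I,\ k\notin I.
\end{equation}

Step 3: Grid points. Let $t\in(\tau_0,\tau]$ be a grid point, let $I$ attain $V(t)$, and put $y=Y(t-)+\xi(t-)$. Then $v(t)-v(t-)=y-y^\uparrow$ and $|y-y^\uparrow|_\infty\le2\lambda$. Since $\kappa\le\eta$, the numbers $X_i+\kappa\eta p_i$ are ordered, so $\widehat X_i-\widehat X_{i+1}\le2\lambda$.

Consider a maximal run of consecutive indices in $I$, with last index $i$. If $i<d$, then \eqref{gap} gives $y^\uparrow_{i+1}-y^\uparrow_i\ge8\lambda$. Hence $(y_1,\dots,y_i)$ is a permutation of $(y_1^\uparrow,\dots,y_i^\uparrow)$, and this is also true if $i=d$. The sum of $y$ over the run is therefore at most that of $y^\uparrow$. It follows that $V(t)\le V(t-)$.

Step 4: Between grid points. Here $V$ is absolutely continuous, and at almost every $t$ its derivative is that of the expression for a maximising set $I$. We may suppose $I\ne\emptyset$. By \eqref{diff} and \eqref{dg},
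\[
\dot v_i\le-A+C\kappa S+\sum_{k\ne i}U_{i,k},\qquad U_{i,k}=\frac{e_k-e_i}{X_{i,k}Y_{i,k}}-\kappa\eta\frac{\Im(g_ig_k)}{X_{i,k}}=-U_{k,i}.
\]
We show that
\begin{equation}\label{U}
U_{i,k}\le\{-c(e_i-e_k)+CK^2\kappa\}|g_k|^2,\qquad i\in I,\ k\notin I.
\end{equation}
Write $r=|X_{i,k}|$, $\delta=e_i-e_k$ and $r_0=\eta\lambda/\kappa\ge4\kappa$. We have $-2\kappa\le\delta\le100\eta$ and $|Y_{i,k}|\le r+|\delta|\le C/|g_k|$. The second term of $U_{i,k}$ is at most $\kappa|g_k|/r$.

If $r\le r_0$, then $\kappa\eta|p_i-p_k|\le\kappa r/\eta\le\lambda$. So $\delta\ge5\lambda$ by \eqref{v} and \eqref{gap}, and $\delta/(r+\delta)\ge2\kappa/\eta$. Thus
\[
U_{i,k}\le-\frac\delta{2r(r+\delta)}\le-c\delta|g_k|^2 .
\]
If $r>r_0$, then $1/r\le CK|g_k|$, so the second term is at most $CK\kappa|g_k|^2$. The first term is at most $-c\delta|g_k|^2$ when $\delta\ge0$. When $\delta<0$ we have $|Y_{i,k}|\ge r/2$, and it is at most $CK^2\kappa|g_k|^2$. This proves \eqref{U}.

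The terms $U_{i,k}$ with $i,k\in I$ cancel, and for such pairs the right side of \eqref{U} is non-negative. Since $|\dot b|\le CK^2\kappa S$, we obtain
\begin{equation}\label{dV}
\dot V\le\sum_{i\in I}\Big\{-A-c\sum_{k=1}^d(e_i-e_k)|g_k|^2+CK^2\kappa S\Big\}.
\end{equation}
Put $B=A(1+t)+\lambda\le60\eta$ and $P(u)=\Im(u-z_t)^{-1}$. Then
\[
\sum_k\int_{X_k-B}^{Y_k}P(u)\,\rd u=\sum_k\int_{X_k-B}^{X_k}P(u)\,\rd u+\Theta_{X(t)}(z_t)-\Theta_{Y(t)}(z_t).
\]
The intervals on the left have lengths $B-e_k\ge0$, and $cp_k\le P(u)\le Cp_k$ for $|u-X_k|\le B$. By Lemma \ref{meso}(ii),
\[
\sum_k(B-e_k)|g_k|^2\ge cA|g|^2-CS(\vp^{-6}A+\lambda).
\]
Finally, $e_i\ge B-2\kappa$ for $i\in I$, and $1+|g|^2\ge cS$. Hence \eqref{dV} gives $\dot V\le|I|\,AS\,(-c+C/\vp)<0$, as required.
\end{proof}

\begin{Rem}
No order larger than $1/2$ holds for all $\beta>0$. Indeed, for $d=2$ the process $(X_2-X_1)^2$ is a multiple of a squared Bessel process of dimension $1+\beta$. When $\beta<1$, its order of approximation on equidistant grids is at most $(1+\beta)/2$ by \cite{HJ}.
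\end{Rem}

\subsection{The case of a graded grid}

The bound of Theorem \ref{unif} is far above the particle spacing when $n$ is small. We now show that the subsequent dynamics reduces this error in proportion to the spacing. For two configurations $y,\tilde y$ and $z=E+\ri\eta$, define
\[
D_z(y,\tilde y)^2=\eta^2|g-\tilde g|^2+|\Theta_y(z)-\Theta_{\tilde y}(z)|^2+\eta^2|m_y(z)-m_{\tilde y}(z)|^2 .
\]
The function $D_z$ satisfies the triangle inequality and is unchanged when $y,\tilde y,z$ are dilated together. By \eqref{circle}, its first term equals $\sum_j\sin^2(\theta_j-\tilde\theta_j)$. If $E=y_i$, then $\theta_i=\pi/2$, and so
\begin{equation}\label{single}
|y_i-\tilde y_i|=\eta|\cot\tilde\theta_i|\le2\eta D_z(y,\tilde y)\qquad\text{provided that }D_z(y,\tilde y)\le1/2.
\end{equation}

\begin{Prop}\label{stab}
In the setting of Section \ref{S22}, let $n\ge\vp^{71}$. W.h.p., every $z=E+\ri\eta$ with
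\[
0<\eta\le N,\qquad\min_j|E-X_j(2)|\le N,\qquad\eta^2+\eta\Im m_{X(2)}(z)\ge\vp^{11}/2
\]
satisfies $\eta\ge2/\sqrt d$ and $D_z(X(2),\widetilde X(2))\le C\vp^{35}n^{-1/2}$.
\end{Prop}
\begin{proof}
Define $\eta'$ by $M(2,E+\ri\eta')=7\vp^{10}$. Since $\rho\le\sqrt d$, we have $\eta'\ge2/\sqrt d$. The function $\eta^2+\eta\Im m_{X(2)}(E+\ri\eta)$ increases with $\eta$, and by Lemma \ref{local} it is at most $8\vp^{10}$ at $\eta'$. Hence $\eta\ge\eta'$, and $(2,z)$ is regular with $M(2,z)\ge7\vp^{10}$.

Along its characteristic we have $\eta_1\ge\rho$, so $S_1\le2$ and Lemma \ref{local} applies to $\widetilde X$. We mark the quantities of $\widetilde X$ with a tilde. For $s\in[1,2]$ we now write $\eta=\eta_s$ and
\[
Q=\eta^2|g-\tilde g|^2,\qquad F=\Theta-\widetilde\Theta,\qquad\mu=\nu-\tilde\nu,\qquad\cE=Q+F^2+\eta^2|\mu|^2 .
\]
We must show that $\cE_2\le CA^2$, where $A=\vp^{35}\sqrt h\le\vp^{-1/2}$.

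Step 1: The value at time one. By Theorem \ref{unif}, $|X-Y|_\infty\le2A$ on $[0,1]$. Since $\eta_1\ge\vp^5$, we have $|\theta_j-\tilde\theta_j|\le A$ at time one, and $Q_1\le4A^2|g|^2\le CA^2$. By Harnack's inequality for $\Im m_1$, the disc $|\zeta-z_1|\le\eta_1/2$ consists of regular points with $S\le12$. Lemma \ref{meso}(i) bounds $|\Theta_{X(1)}-\Theta_{Y(1)}|$ by $CA$ on this disc. This difference is harmonic, and its gradient at $z_1$ has length $|\mu_1|$. Hence $\cE_1\le CA^2$.

Step 2: The drift of $Q$. We work up to the first time at which $Q=1/2$. By continuity, $|\theta_j-\tilde\theta_j|\le\pi/4$ until then. Put $a_j=g_j\overline{\tilde g_j}$ and $H=\sum_ja_j$. Then $\Re(a_ja_k)\ge0$. The singular sums in \eqref{dg} contribute to the drift of $H$ the amount
\[
\sum_{j<k}a_ja_k\Big(\frac{\widetilde X_{j,k}}{X_{j,k}}+\frac{X_{j,k}}{\widetilde X_{j,k}}\Big),
\]
whose real part is at least $\Re(H^2-\sum_ja_j^2)$. In the same way they contribute exactly $|g|^4-\sum_j|g_j|^4$ to the drift of $|g|^2$. Now $|g-\tilde g|^2=|g|^2+|\tilde g|^2-2\Re H$ and $|g_j|^4+|\tilde g_j|^4\ge2\Re a_j^2$. Their contribution to the drift of $|g-\tilde g|^2$ is therefore at most
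\begin{equation}\label{key}
|g|^4+|\tilde g|^4-2\Re H^2\le(|g|^2+|\tilde g|^2)|g-\tilde g|^2+\frac{(\Im\mu)^2}{2\eta^2}+2(\Im H)^2 .
\end{equation}
Here $|g|^2+|\tilde g|^2\le2\rho/\eta+2\vp^3/\eta^2$. In the drift of $Q$, the part $2\rho/\eta$ is cancelled by the derivative of the factor $\eta^2$.

To treat the remaining terms, we introduce
\[
\Gamma=\sum_j\int_{\tilde\theta_j}^{\theta_j}\sin^2u\,\rd u=\tfrac12(F-\eta\Re\mu).
\]
By \eqref{circle} and Taylor's formula,
\begin{align*}
\eta^2\Im H&=\sum_j\sin\theta_j\sin\tilde\theta_j\sin(\theta_j-\tilde\theta_j)=\Gamma+O(Q),\\
\eta^3\sum_jg_j^2\,\overline{(g_j-\tilde g_j)}&=\sum_je^{\ri(\theta_j-\tilde\theta_j)}\sin^2\theta_j\sin(\theta_j-\tilde\theta_j)=\Gamma+O(Q).
\end{align*}
The first line controls the last term of \eqref{key}. In \eqref{dg} we write $\nu g_j^2-\tilde\nu\tilde g_j^2=\mu g_j^2+\tilde\nu(g_j^2-\tilde g_j^2)$. By the second line, the terms $\mu g_j^2$ contribute at most $C\cE/\eta^2$ to the drift of $Q$. All other terms, including the It\^o correction, contribute at most $C\vp^3Q/\eta^2$, because
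\begin{equation}\label{powers}
|g_j^l-\tilde g_j^l|\le l\,\eta^{1-l}|g_j-\tilde g_j|.
\end{equation}
Thus the drift of $Q$ is at most $C\vp^3\cE/\eta^2$. Its quadratic variation grows at rate at most $CQ^2/\eta^2$.

Step 3: Closing the estimate. By \eqref{powers}, $\sum_j|g_j^2-\tilde g_j^2|\le C\sqrt{SQ}/\eta$ and $\sum_j|g_j^3-\tilde g_j^3|\le C\sqrt{SQ}/\eta^2$. It follows from \eqref{dTh} that the drift of $F$ is $O(\vp^3\sqrt{S\cE}/\eta)$. By \eqref{dnu}, the drift of $\eta\mu$ is $\chi\eta\mu+O(\vp^3\sqrt{S\cE}/\eta)$, where $\Re\chi\le\vp^3/\eta^2$ as in Lemma \ref{local}. Both quadratic variations grow at rate at most $CQ/\eta^2$. Altogether,
\[
\rd\cE\le C\vp^3\frac{\sqrt S}\eta\,\cE\,\rd s+\rd\cM,\qquad\rd\langle\cM\rangle\le C\frac{\cE^2}{\eta^2}\,\rd s,
\]
for a continuous martingale $\cM$. By \eqref{int}, $\int_1^2\sqrt S\,\eta^{-1}\rd s\le C\vp^{-9/2}$. It\^o's formula and \eqref{mart} then show that $\log(\cE+h)$ increases by at most $C\vp^{-3/2}$. Hence $Q$ never reaches $1/2$, and $\cE_2\le2(\cE_1+h)\le CA^2$.
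\end{proof}

We can now define the \emph{graded grid}. Let $J=\lceil\log_2d\rceil$, let $T_r=T(1-2^{-r})$ for $0\le r\le J$, and let $T_{J+1}=T$. Divide each interval $[T_r,T_{r+1}]$ into $q$ equal steps, so that $n=(J+1)q$. The \emph{local scale} $\ell_i$ of the $i$-th particle is the infimum of the numbers $\ell>0$ with
\[
\frac{\ell^2}T+\sum_{j=1}^d\frac{\ell^2}{X_{i,j}(T)^2+\ell^2}\ge\vp^{11}.
\]
With $L=\lceil2\vp^{11}\rceil$, it is immediate that
\begin{equation}\label{spacing}
\ell_i\le\min\big\{X_{i+L}(T)-X_i(T),\ X_i(T)-X_{i-L}(T),\ \sqrt{LT}\big\},
\end{equation}
where terms with an index outside $\{1,\dots,d\}$ are omitted. The following is our main theorem.

\begin{Thm}\label{main}
Let $\sigma>0$, $T>0$ and $x\in\overline\Delta_d$, and let $Y$ be the scheme \eqref{scheme} on the graded grid. If $N\ge dn$ and $n\ge(\log N)^{74}$, then
\[
\p\Big(|X_i(T)-Y_i(T)|\le\frac{(\log N)^{37}}{\sqrt n}\,\ell_i\ \text{ for all }i=1,\dots,d\Big)\ge1-Ce^{-c(\log N)^2},
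\]
where $c$ and $C$ depend only on $\sigma$.
\end{Thm}
\begin{proof}
Let $Z^r$ be the value at time $T$ of the process which equals $Y$ up to $T_r$ and then solves \eqref{X}. Thus $Z^0=X(T)$ and $Z^{J+1}=Y(T)$. For $r<J$, we have
\[
s_r:=T_{r+1}-T_r=T-T_{r+1}\in[T/(2d),T/2].
\]
Condition on the past at time $T_r$, and rescale time by $s_r$ and space by $\sqrt{s_r}$. Then $(Z^r,Z^{r+1})$ becomes the pair $(X(2),\widetilde X(2))$ of Proposition \ref{stab}, with $q\ge\vp^{72}$ steps. That proposition is uniform in the initial value, so w.h.p.\ its conclusion holds for all $r<J$. For $r=0$ it gives $\ell_i\ge\sqrt{T/d}$ for every $i$.

Fix $i$ and put $z=X_i(T)+\ri\ell_i$. We prove by induction that
\[
D_z(Z^0,Z^r)\le Cr\vp^{35}q^{-1/2},\qquad r\le J.
\]
The right side is at most $C\vp^{-1/2}\le1/2$. If the bound holds for some $r<J$, then $|Z_i^r-X_i(T)|\le\ell_i$ by \eqref{single}. Moreover,
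\[
\ell_i^2/s_r+\ell_i\Im m_{Z^r}(z)\ge\vp^{11}-1/2,\qquad\ell_i^2/s_r\le2d\vp^{11}\le N^2 .
\]
So the rescaled point $z$ satisfies the conditions of Proposition \ref{stab}. Hence $D_z(Z^r,Z^{r+1})\le C\vp^{35}q^{-1/2}$, which completes the induction.

By \eqref{single}, $|Z_i^J-X_i(T)|\le C\vp^{36}q^{-1/2}\ell_i$. The last interval has length at most $T/d$, so Theorem \ref{unif} gives, w.h.p.,
\[
|Z^J-Z^{J+1}|_\infty\le2\vp^{35}\sqrt{T/(dq)}\le2\vp^{35}q^{-1/2}\ell_i .
\]
Since $q^{-1/2}\le C\vp^{1/2}n^{-1/2}$, the theorem follows.
\end{proof}

\begin{Rem}\label{steps}
Take $N=dn$ and $\varepsilon\in(0,1/2)$. By \eqref{spacing}, a number of steps $n$ of order $\varepsilon^{-2}\log^{96}(d/\varepsilon)$ makes the error of each particle, w.h.p., smaller than $\varepsilon$ times the mean of the $L$ gaps on either side of it. A change of time and scale gives the same statement for Dyson--Ornstein--Uhlenbeck processes, with exponentially weighted Brownian increments.
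\end{Rem}

\section{Lower bounds}\label{S3}

In this section $x=0$ and $T=1$. Then $X(1)$ is a Gaussian $\beta$-ensemble, and the tridiagonal model \cite{DE} gives $\e[X_d(1)-X_1(1)]\le C\sqrt d$. We measure the mean error per particle of an approximation $\widehat X$ in units of the spacing $d^{-1/2}$:
\[
\operatorname{err}(\widehat X)=d^{-1/2}\sum_{i=1}^d\e\big[|X_i(1)-\widehat X_i|\big].
\]
By \eqref{spacing}, $\sum_i\ell_i\le L\{X_d(1)-X_1(1)\}+L^{3/2}$. On the exceptional event of Theorem \ref{main} we use the crude bound from the beginning of the proof of Theorem \ref{unif}. For $n\ge(\log dn)^{74}$, the scheme on the graded grid thus satisfies
\[
\operatorname{err}(Y(1))\le C(\log dn)^{54}n^{-1/2}.
\]

\begin{Thm}\label{lower}
Let $0=t_0<\dots<t_n=1$ be deterministic, and let $\widehat X$ be any measurable function of $W(t_1),\dots,W(t_n)$. Then
\[
\operatorname{err}(\widehat X)\ge\frac{c(\log d)^{3/2}}{n+\log d}-C.
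\]
If $t_k=k/n$, then
\[
\operatorname{err}(\widehat X)\ge c\Big\{\log\Big(1+\frac d{n(\log d)^{11}}\Big)\Big\}^{1/2}-C .
\]
In particular, $\operatorname{err}(\widehat X)\le1$ requires $n\ge c(\log d)^{3/2}$ on any such grid, and $n\ge cd/(\log d)^{11}$ on the equidistant one.
\end{Thm}
\begin{proof}
We may assume that $d$ is large. We use Section \ref{S22} only for $X$, with $N=d$. Exceptional events are negligible below, as all quantities have polynomially bounded moments.

Put $a=\vp^{11}/d$ and $w=\sqrt{d(1+a)}\,e^{\ri\alpha}$ for $\alpha\in[\pi/4,3\pi/4]$. Since $m_x(w)=-d/w$, we have $\eta_t=\rho(1+a-t)$ and $M_1\ge\vp^{11}/4$. Also $|m_t'(z_t)|=d/|w^2-td|\le1$, because $\Re w^2\le0$. Lemma \ref{local} on the disc of radius $\eta_t/2$ around $z_t$, together with Cauchy's estimate, gives $|\sum_jg_j^2|\le1+C\vp^3/\eta_t^2$. Hence, w.h.p.,
\begin{equation}\label{pnorm}
2|p(t)|^2=|g|^2-\Re\sum_jg_j^2=\frac1{1+a-t}+O(1+\vp^3/\eta_t^2).
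\end{equation}
Let primes denote an independent copy of $X$. By Corollary \ref{count} and \eqref{apriori}, w.h.p.\ for $t\ge N^{-4}$,
\[
\eta_t^2|p-p'|^2\le\sum_j|\theta_j-\theta_j'|=\int|\cN_{X(t)}(u)-\cN_{X'(t)}(u)|\,\Im\frac1{u-z_t}\,\rd u\le C\vp^{10}.
\]
For $t<N^{-4}$ we have $|p|^2\le d/\eta_t^2\le C$. With $\bar p(t)=\e[p(t)]$, it follows from \eqref{int} that $\e\int_0^1|p-\bar p|^2\rd t\le C$. Therefore \eqref{dTh} yields
\[
\Theta_{X(1)}(z_1)=\text{const}-\sigma\int_0^1\langle\bar p,\rd W\rangle+R,\qquad\e[|R|]\le C.
\]

Given the values of $W$ on the grid, the Wiener integral is Gaussian. Its standard deviation is the $L^2$-distance from $\bar p$ to the step functions on the grid. This is at least the corresponding distance for the scalar function $|\bar p|$. By \eqref{pnorm}, $\sqrt2\,|\bar p|$ is within $C$ of $f(t)=(1+a-t)^{-1/2}$ in $L^2(0,1)$. A direct integration shows that the squared distance from $f$ to the step functions is
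\[
\Psi=\sum_{k=0}^{n-1}\psi(u_k),\qquad\psi(u)=u-4\tanh\frac u4,\qquad u_k=\log\frac{1+a-t_k}{1+a-t_{k+1}} .
\]
Consequently $\e[|\Theta_{X(1)}(z_1)-\Theta_{\widehat X}(z_1)|]\ge c\sqrt\Psi-C$ for every $\alpha$.

As $\alpha$ varies, $\Re z_1$ moves monotonically with speed of order $\sqrt d$, and $\eta_1$ stays of order $a\sqrt d$. Hence $\int\Im(u-z_1)^{-1}\rd\alpha\le C/\sqrt d$ for all real $u$. Integrating over $\alpha$, we obtain $\operatorname{err}(\widehat X)\ge c\sqrt\Psi-C$.

The function $\psi$ is convex on $[0,\infty)$, with $\psi(u)\ge cu^3/(1+u)^2$. The sum $\sum_ku_k=\log(1+1/a)$ is of order $\log d$. Jensen's inequality gives the first bound. For the second, we use $\Psi\ge u_{n-1}-4$ and $u_{n-1}=\log(1+1/(na))$.
\end{proof}

\section{Numerical computation of the flow \eqref{heat}}\label{S4}

We count arithmetic operations and comparisons at unit cost, as in the usual real-number model. We rely on the following result of Neff and Reif \cite{NR}, later improved by Pan \cite{Pa}. If a monic polynomial of degree $d$ has coefficients bounded by $2^m$, then all its zeros can be found within $2^{-b}$ in $O(d(\log d)^5\log(d+m+b))$ operations. No separation of the zeros is assumed.

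\begin{Prop}
Given the Brownian increments, the values $Y(t_1),\dots,Y(t_n)$ can be computed within $\sqrt TN^{-2}$ in the maximum norm using, w.h.p.,
\[
O\Big(nd(\log d)^6\log\log\big(N+|x|_\infty/\sqrt T\big)\Big)
\]
operations. In particular, if $|x|_\infty/\sqrt T$ is polynomially bounded in $d$, the accuracy of Remark \ref{steps} costs $d\,\varepsilon^{-2}\operatorname{polylog}(d/\varepsilon)$ operations.
\end{Prop}
\begin{proof}
Let $T=1$. The coefficients $a_k$ of $\prod_j(z-y_j)$ are obtained by a product tree and fast multiplication in $O(d\log^2d)$ operations. The coefficients $a_k'$ of the polynomial \eqref{heat} satisfy
\[
k!\,a_k'=\sum_{l\ge0}\frac{(-t/2)^l}{l!}\,(k+2l)!\,a_{k+2l},
\]
which is a single convolution. W.h.p.\ all zeros that occur are bounded by $R=|x|_\infty+N^2$, so $|a_k'|\le(1+R)^d$. We find the zeros within $N^{-3}$ and sort their real parts. We then add the Brownian increment and sort again. Each step of \eqref{scheme} is non-expansive, so the accumulated error is at most $nN^{-3}\le N^{-2}$. This is smaller than $\ell_i/\sqrt n$, because $\ell_i\ge d^{-1/2}$.
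\end{proof}

\begin{Rem}
The polynomial coefficients require a working precision which grows with $d$, so we do not claim nearly linear bit complexity. Theorems \ref{unif}, \ref{main} and \ref{lower} concern the number of time steps and do not depend on the model of computation.
\end{Rem}

\end{document}
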